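\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\ev}{\mathrm{ev}}

\title[Entropy production for general collision rates]
{The entropy production constant of Kac's walk with general collision rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the entropy production constant of Kac's walk when each pair
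collides at rate $\frac{2}{N-1}(v_i^2+v_j^2)^\gamma$ with a uniform angle.
For every $N\ge2$, it equals $2N^\gamma/(N-1)$ if $\gamma\le1$ and
$2(N/(N-1))^\gamma$ if $\gamma\ge1$. The case $\gamma=0$ is the sharp form
of Villani's conjecture proved by Gao, Wang and Xia. For an arbitrary
continuous rate we compute the limit of the constant as $N\to\infty$.
For $\gamma<1$ we show that every even, square integrable angle density
gives the same constant as the uniform one once $N$ is large.
\end{abstract}

\maketitle

\section{Introduction}

Kac's walk \cite{Kac} describes a gas of $N$ particles with scalar
velocities. Its state space is the sphere
$\mathbb S_N=\{v\in\mathbb R^N:|v|^2=N\}$, with uniform probability measure
$\sigma_N$. A collision applies the rotation $R_{ij,\theta}$ of angle
$\theta$ in the $(v_i,v_j)$-plane. We fix a continuous \emph{rate}
$b:(0,\infty)\to[0,\infty)$ and an even probability density $\rho$ with
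respect to $d\theta/2\pi$, and consider the generator
$$
 \mathcal L_NF=\frac2{N-1}\sum_{i<j}b(v_i^2+v_j^2)\,(Q^\rho_{ij}F-F),
 \qquad
 Q^\rho_{ij}F=\int_0^{2\pi}F\circ R_{ij,\theta}\;\rho(\theta)\frac{d\theta}{2\pi}.
$$
Kac took $b=1$. The rate $b(r)=r^{1/2}$ models hard spheres, and $b(r)=r$
is called super-hard.

The entropy of a probability density $F$ is
$H_N(F)=\int F\log F\,d\sigma_N$, and its entropy production is
$$
 \mathcal D_N(F)=\frac1{N-1}\sum_{i<j}\int_{\mathbb S_N}\int_0^{2\pi}
 b(v_i^2+v_j^2)\,\Psi(F,F\circ R_{ij,\theta})\,
 \rho(\theta)\frac{d\theta}{2\pi}\,d\sigma_N\in[0,\infty].
$$
Here $\Psi(s,t)=(s-t)\log(s/t)$, extended by lower semicontinuity, and
$0\cdot\infty=0$. The best exponential rate of entropy decay is
$$
 \Gamma_N(b,\rho)=\inf\{\mathcal D_N(F)/H_N(F):0<H_N(F)<\infty\}.
$$
We write $\Gamma_N^{\sym}(b,\rho)$ for the infimum over densities invariant
under permutations and sign changes of the coordinates, and we omit $\rho$
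when $\rho=1$.

For $b=1$, Janvresse \cite{Jan} bounded the spectral gap below uniformly in
$N$, and Carlen, Carvalho and Loss \cite{CCL03} computed it. Entropy
behaves differently. The bound $\Gamma_N(1)\ge2/(N-1)$ goes back to Villani
\cite[Theorem 6.1]{Vil}; see also \cite{BCLM,CS}. Villani conjectured that
the order $1/N$ is correct. After progress in \cite{CCLLV,Ein}, Gao, Wang
and Xia \cite{GWX} proved that
\begin{equation}\label{eq-GWX}
 \Gamma_N(1)=\Gamma_N^{\sym}(1)=\frac2{N-1}.
\end{equation}

Less is known when the rate depends on the energy. For $b(r)=(1+r)^\gamma$
with $0\le\gamma\le1$, Villani proved $\Gamma_N(b)\ge C_\gamma N^{\gamma-1}$.
For $\gamma=1$ this is the many-particle Cercignani inequality, stated in
\cite[Theorem 2.1]{CCE} with the constant $1/3$. The added $1$ keeps slow
pairs colliding. As noted in \cite{CCL14}, where a uniform spectral gap is
proved for $b(r)=r^\gamma$ with $0\le\gamma\le1$, Villani's estimate does
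not cover rates that vanish at zero energy.

Our main result extends \eqref{eq-GWX} to all powers, for every $N$.

\begin{theorem}\label{thm-main}
Let $N\ge2$ and $\rho=1$.
\begin{enumerate}
\item[(a)] If $b(r)\ge b(N)r/N$ for $0<r\le N$, in particular if $b$ is
concave or nonincreasing, then
$\Gamma_N(b)=\Gamma_N^{\sym}(b)=2b(N)/(N-1)$.
\item[(b)] If $b$ is convex and $b(0+)=0$, then
$\Gamma_N(b)=\Gamma_N^{\sym}(b)=2b\bigl(N/(N-1)\bigr)$.
\end{enumerate}
In particular, for every $\gamma\in\mathbb R$,
$$
 \Gamma_N(r^\gamma)=\Gamma_N^{\sym}(r^\gamma)=
 \begin{cases}
 \dfrac{2N^\gamma}{N-1},&\gamma\le1,\\[8pt]
 2\Bigl(\dfrac N{N-1}\Bigr)^{\gamma},&\gamma\ge1.
 \end{cases}
$$
\end{theorem}

\begin{remark}
The hard sphere constant is thus $2\sqrt N/(N-1)$. For Villani's rate
$1+r$, the optimal replacement for $1/3$ is $2(N+1)/(N-1)$. The case
$b(r)=r$ also strengthens the lower bound in \eqref{eq-GWX} itself: that
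bound survives when each collision term is multiplied by
$(v_i^2+v_j^2)/N$, a factor whose average over the pairs is $2/N$.
\end{remark}

For an arbitrary rate, we identify the best constant that is valid for all
$N$. Let
$$
 \Lambda(b)=\inf\frac{\mathbb E\,b(X)}{\mathbb EX},
$$
where $X$ ranges over positive random variables with finitely many values
and $\mathbb EX>1$. Equivalently, $\Lambda(b)=\inf_{r>1}\check b(r)/r$,
where $\check b$ is the convex envelope of $b$.

\begin{theorem}\label{thm-limit}
For every continuous $b\ge0$,
$$
 \inf_{N\ge2}\Gamma_N(b)=\lim_{N\to\infty}\Gamma_N(b)
 =\lim_{N\to\infty}\Gamma_N^{\sym}(b)=2\Lambda(b).
$$
\end{theorem}

Below the super-hard exponent, the angle need not be uniform.

\begin{theorem}\label{thm-angle}
Let $\rho\in L^2$ and $\gamma<1$. There is $N_0=N_0(\rho,\gamma)$ such that
$$
 \Gamma_N(b,\rho)=\Gamma_N^{\sym}(b,\rho)=\frac{2b(N)}{N-1}
$$
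whenever $N\ge N_0$ and $b(r)\ge b(N)(r/N)^\gamma$ for $0<r\le N$.
\end{theorem}

\begin{remark}
The densities $1+\varepsilon v_1$, with $\varepsilon\to0$, give
$$
 \Gamma_N(b,\rho)\le4\int_0^{2\pi}(1-\cos\theta)\rho(\theta)\frac{d\theta}{2\pi}
 \int b(v_1^2+v_2^2)\,v_1^2\,d\sigma_N.
$$
For $b=1$ and $b(r)=r$ this is small, uniformly in $N$, when $\rho$ is
concentrated near $0$. So $N_0$ must depend on $\rho$, and
Theorem~\ref{thm-angle} is false for $\gamma=1$.
\end{remark}

Theorems~\ref{thm-main} and \ref{thm-limit} follow from two bounds.

\begin{proposition}\label{prop-lower}
Let $\lambda,\mu\ge0$. If
$b(r)\ge\lambda r+\mu\bigl(r-\frac N{N-1}\bigr)$ for $0<r\le N$, then
$\Gamma_N(b)\ge2N\lambda/(N-1)$.
\end{proposition}

\begin{proposition}\label{prop-upper}
Let $1\le m\le N-1$, and let $r_1,\dots,r_m>0$ have sum $N$. For every
$\rho$,
$$
 \Gamma_N^{\sym}(b,\rho)\le\frac2{N-1}\sum_{i=1}^mb(r_i).
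$$
\end{proposition}

We do not claim that these bounds agree at fixed $N$ for rates outside
Theorem~\ref{thm-main}, and we do not treat collisions that conserve
momentum.

\begin{remark}
Our lower bound interpolates along the heat flow on the sphere, a method
due in this setting to Villani \cite{Vil} and to Carlen, Lieb and Loss
\cite{CLL}. An energy weight does not commute with the flow, and the
resulting error sits on the slow pairs. We remove it with two new
ingredients. One is an exact comparison between slow and fast collisions.
It is reduced to three particles, as Caputo \cite{Cap} did for the spectral
gap. The other is a Hellinger term, contained in the entropy production,
whose dissipation absorbs the rest of the error. For the upper bound,
concentration near a coordinate axis ($m=1$) is the idea of \cite{GWX}. It
descends from the two-temperature examples of \cite{BC,CCLLV,Ein}.
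\end{remark}

Section~\ref{sec-three} contains the comparison, and Section~\ref{sec-flow}
proves Proposition~\ref{prop-lower}. Section~\ref{sec-upper} proves
Proposition~\ref{prop-upper} and the first two theorems.
Section~\ref{sec-angle} proves Theorem~\ref{thm-angle}.

From now on we work on the unit sphere, with $x=v/\sqrt N$. Integrals
written without a measure are taken against its uniform probability measure.
We put $H(F)=\int F\log F$, $w_{ij}=x_i^2+x_j^2$ and $\beta(w)=b(Nw)$. A
function is \emph{even} if it is invariant under every change of signs of
the coordinates. The function $\Phi(s)=s\log s-s+1$ satisfies the standard
bounds
\begin{equation}\label{eq-Phi}
 \frac{3(s-1)^2}{2(s+2)}\le\Phi(s)\le(s-1)^2\qquad(s\ge0).
\end{equation}
On the circle, $\av\cdot$ is the mean and $\Var$ the variance for
$d\theta/2\pi$. For $f\ge0$ on the circle, define
\begin{gather*}
 \Ent f=\av{f\log f}-\av f\log\av f,\qquad I(f)=\av{f'^2/f},\qquad
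 \Theta(f)=\Ent f+\Var\sqrt f,\\
 D(f)=\frac12\iint\Psi(f(\phi),f(\phi+\theta))\,\rho(\theta)
 \frac{d\theta\,d\phi}{4\pi^2}.
\end{gather*}
These functionals are convex and homogeneous of degree one. So is
$\Var\sqrt f=\av f-\av{\sqrt f}^2$, since $\av{\sqrt f}^2$ is a mean of
geometric means. If $\Ent f<\infty$ and $g=\rho*f$, then
\begin{equation}\label{eq-D}
 D(f)=\Ent f-\Ent g+\av{g\log(g/f)}.
\end{equation}
Given $F$ on the sphere and $i<j$, restrict $F$ to the orbit
$\{R_{ij,\theta}x\}$, parametrized by the polar angle of $(x_i,x_j)$. We
write $Q_{ij}F(x)$ for the mean of this restriction, and $\Ent_{ij}F(x)$,
$\Theta_{ij}F(x)$, and so on, for the values of the functionals on it. Thus
$$
 \mathcal D_N(F)=\frac2{N-1}\sum_{i<j}\int\beta(w_{ij})D_{ij}F.
$$

\section{Comparison of slow and fast collisions}\label{sec-three}

The aim of this section is Proposition~\ref{prop-compare}. We begin with an
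elementary bound on a kernel, and use it to settle the case $N=3$.

\begin{lemma}\label{lem-kernel}
For $y,z\in[0,1]$, let
$$
 \kappa(y,z)=\sqrt{(1-y^2-z^2)_+}-\sqrt{1-y^2}-\sqrt{1-z^2}+1.
$$
Then $\kappa(y,z)^2\le y^2z^2(y^2+z^2-y^2z^2)$.
\end{lemma}

\begin{proof}
Suppose first that $y^2+z^2\ge1$. With $p=\sqrt{1-y^2}$ and
$q=\sqrt{1-z^2}$, we have $\kappa=1-p-q$ and $p^2+q^2\le1$. If
$\kappa\ge0$, then $\kappa\le(1-p)(1-q)\le y^2z^2$. This suffices, because
$y^2z^2\le y^2+z^2-y^2z^2$. If $\kappa<0$, put $u=pq\le1/2$. Then
$$
 |\kappa|\le\sqrt{1+2u}-1\le u-u^2/3\le u\sqrt{1-u^2}.
$$
After squaring, the last two inequalities reduce to $3-6u+u^2\ge0$ and
$5u\le3$. The claim follows from $u\le yz$ and $1-u^2=y^2+z^2-y^2z^2$.

Now let $0<r=y^2+z^2<1$, and write $(y,z)=\sqrt r\,(y_0,z_0)$. We have
$$
 -\kappa(y,z)=\frac14\int_0^{y^2}\!\!\int_0^{z^2}\frac{ds\,dt}{(1-s-t)^{3/2}}
 =\frac{r^2}4\int_0^{y_0^2}\!\!\int_0^{z_0^2}\frac{ds\,dt}{(1-r(s+t))^{3/2}}
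 \le r^2|\kappa(y_0,z_0)|.
$$
By the first case,
$\kappa(y,z)^2\le r^4y_0^2z_0^2(1-y_0^2z_0^2)=y^2z^2(r^2-y^2z^2)$, and
$r^2\le r$.
\end{proof}

\begin{lemma}\label{lem-three}
Let $F$ be smooth, positive and even on $S^2$. With $k$ denoting the index
different from $i$ and $j$,
$$
 \sum_{i<j}\int(x_i^2+x_j^2-x_k^2)\Ent_{ij}F\ge0.
$$
\end{lemma}

\begin{proof}
Normalize $\int F=1$. Each $|x_k|$ is uniform on $[0,1]$, and $Q_{ij}F$ is a
probability density $F_k(|x_k|)$ on that interval. The three weights
$1-2x_k^2$ add up to one, so the sum in question is
$$
 \Sigma=H(F)-\sum_k\int_0^1(1-2y^2)F_k\log F_k\,dy.
$$
Let $\phi_k=F_k-1$. Then
\begin{equation}\label{eq-moments}
 \int_0^1\phi_k\,dy=0,\qquad
 \sum_k\int_0^1y^2\phi_k\,dy=\int(F-1)=0.
\end{equation}
Using $s\log(s/t)\ge s-t$ and then \eqref{eq-moments}, we get
\begin{align*}
 H(F)-\sum_k\int_0^1(1-y^2)F_k\log F_k\,dy
 &=\sum_{i<j}\int x_k^2F\log\frac F{F_iF_j}\\
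 &\ge\sum_{i<j}\int x_k^2(F-F_iF_j)=-\sum_{i<j}\int x_k^2\phi_i\phi_j.
\end{align*}
Another use of \eqref{eq-moments} gives
\begin{equation}\label{eq-Sigma}
 \Sigma\ge\sum_k\int_0^1y^2\Phi(F_k)\,dy-\sum_{i<j}\int x_k^2\phi_i\phi_j.
\end{equation}

The pair $(|x_i|,|x_j|)$ has density $\frac2\pi(1-y^2-z^2)^{-1/2}$ on the
quarter disk. Since the $\phi_i$ have mean zero, we may add functions of a
single variable to the kernel. Hence
$$
 \int x_k^2\phi_i\phi_j=\frac2\pi\int_0^1\!\!\int_0^1
 \kappa(y,z)\phi_i(y)\phi_j(z)\,dy\,dz.
$$
We estimate this as in the proof of the weighted Pinsker inequality
\cite{BV}. Introduce the probability measures $d\nu_i=\frac13(F_i+2)\,dy$ on
$[0,1]$, and put
$$
 m_i=\int y^2\,d\nu_i,\qquad
 a_i^2=\int_0^1\frac{3y^2\phi_i^2}{F_i+2}\,dy\le2\int_0^1y^2\Phi(F_i)\,dy,
$$
where the inequality comes from \eqref{eq-Phi}. The Cauchy--Schwarz
inequality in $L^2(\nu_i\otimes\nu_j)$ and Lemma~\ref{lem-kernel} give
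$$
 \Bigl|\int x_k^2\phi_i\phi_j\Bigr|
 \le\frac2\pi\Bigl(\iint\frac{\kappa^2}{y^2z^2}\,d\nu_i\,d\nu_j\Bigr)^{1/2}a_ia_j
 \le\frac2\pi(m_i+m_j-m_im_j)^{1/2}a_ia_j.
$$
We have $m_i\ge2/9$ and $\sum m_i=1$. Therefore
$\sum m_i^2\le(4+4+25)/81$, so $\sum_{i<j}m_im_j\ge8/27$ and
$\sum_{i<j}(m_i+m_j-m_im_j)\le46/27$. Also
$\sum_{i<j}a_i^2a_j^2\le\frac13(\sum a_i^2)^2$. Consequently,
$$
 \sum_{i<j}\int x_k^2\phi_i\phi_j\le\frac{2\sqrt{46}}{9\pi}\sum_ia_i^2
 \le\frac12\sum_ia_i^2\le\sum_i\int_0^1y^2\Phi(F_i)\,dy,
$$
because $4\sqrt{46}<28<9\pi$. With \eqref{eq-Sigma}, this proves
$\Sigma\ge0$.
\end{proof}

We shall remove smoothness assumptions by means of the heat flow
$F_t=e^{t\Delta}F$ on the sphere. It preserves evenness and commutes with
rotations. If $F$ is a density of finite entropy, then $F_t$ is smooth and
positive, and $-1/e\le F_t\log F_t\le e^{t\Delta}(F\log F)$. By uniform
integrability, $F_t\log F_t\to F\log F$ in $L^1$ as $t\downarrow0$. The same
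holds for any average of rotations of $F$. Moreover $\sqrt{F_t}\to\sqrt F$
in $L^2$. Thus
\begin{equation}\label{eq-approx}
 H(F_t)\to H(F),\qquad \Theta_{ij}F_t\to\Theta_{ij}F\ \text{ in }L^1
 \qquad(t\downarrow0).
\end{equation}

\begin{proposition}\label{prop-compare}
For every $N\ge2$ and every even density $F$ of finite entropy,
$$
 \sum_{i<j}\int\Bigl(w_{ij}-\frac1{N-1}\Bigr)\Theta_{ij}F\ge0.
$$
\end{proposition}

\begin{proof}
The weight vanishes when $N=2$, so let $N\ge3$. By \eqref{eq-approx} we may
assume that $F$ is smooth and positive. For each triple of indices, fix the
other coordinates, apply Lemma~\ref{lem-three} on the resulting two-sphere,
and integrate. Then sum over the triples. The pair $i<j$ receives the weight
$$
 \sum_{k\ne i,j}(w_{ij}-x_k^2)=(N-1)w_{ij}-1.
$$
This proves the claim with $\Ent_{ij}F$ in place of $\Theta_{ij}F$, for all
smooth positive even functions. Apply it to $1+\varepsilon\sqrt F$. Since
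$\Ent(1+\varepsilon h)=\frac12\varepsilon^2\Var h+O(\varepsilon^3)$ for
bounded $h$, we obtain the claim with $\Var_{ij}\sqrt F$ in place of
$\Theta_{ij}F$. It remains to add the two inequalities.
\end{proof}

\section{The lower bound by heat flow}\label{sec-flow}

We first establish an inequality on the circle and a gradient estimate. They
give the lower bound for even densities. Shearer's inequality then takes
care of the signs.

\begin{lemma}\label{lem-circle}
If $h$ is smooth, positive and $\pi$-periodic, then
$\Theta(h^2)\le\av h\,I(h)$.
\end{lemma}

\begin{proof}
After rescaling the angle, we must show that $\Theta(h^2)\le4I$ for
$2\pi$-periodic $h$ with $\av h=1$, where $I=I(h)$. Let $M=\av{h^2}$, so that
$\Var h=M-1$. We may assume $M>1$.

Let $\psi$ be the primitive of $h-1$ with mean zero. Then
$\av{h\psi^2}=\av{\psi^2}$, because $\av{\psi'\psi^2}=0$. Hence
$$
 (M-1)^2=\av{h\psi'}^2=\av{h'\psi}^2\le I\av{\psi^2}.
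$$
Wirtinger's inequality gives $\av{\psi^2}\le M-1$. The Fourier coefficients
of $h$ have modulus at most one, so also $\av{\psi^2}\le\pi^2/3<4$. Thus
\begin{equation}\label{eq-IM}
 I\ge(M-1)\max\{1,(M-1)/4\}.
\end{equation}

Next use the variable $y$ defined by $dy=h\,d\theta$, which also runs over a
circle of length $2\pi$. Marking means in $y$ by a subscript, we have
$$
 \av h_y=M,\qquad \av{(\partial_yh)^2}_y=I,\qquad
 \Ent(h^2)=2\Ent_yh+M\log M.
$$
By \eqref{eq-Phi} and Wirtinger's inequality,
$\Ent_yh\le(\Var_yh)/M\le I/M$. Since $M\log M\le\sqrt M\,(M-1)$,
$$
 \Theta(h^2)\le2I/M+(\sqrt M+1)(M-1).
$$
By \eqref{eq-IM}, it is enough to check that
$$
 \sqrt M+1\le(4-2/M)\max\{1,(M-1)/4\}.
$$
For $1\le M\le5$ this says $s+2/s^2\le3$ with $s=\sqrt M$. The left side is
convex, and the inequality holds at $s=1$ and at $s=\sqrt5$. For $M\ge5$,
the right side is at least $0.9(M-1)$, and $0.9(\sqrt M-1)\ge1$.
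\end{proof}

\begin{lemma}\label{lem-gradient}
Let $K$ average the rotations $R_{ij,\theta}$ against a probability measure
in $\theta$. For smooth positive $u$ on the sphere,
$$
 w_{ij}\,Q_{ij}\Bigl(\frac{|\nabla u|^2}u-\frac{|\nabla Ku|^2}{Ku}\Bigr)
 \ge I_{ij}u-I_{ij}(Ku).
$$
\end{lemma}

\begin{proof}
The vector field $L_{ij}=x_i\partial_j-x_j\partial_i$ has squared length
$w_{ij}$. Where $w_{ij}>0$, we therefore have
$|\nabla u|^2=(L_{ij}u)^2/w_{ij}+|\nabla^\perp u|^2$, with $\nabla^\perp u$
the component of the gradient orthogonal to $L_{ij}$. The first terms give
the right side. The rotations are isometries preserving $L_{ij}$, so
$|\nabla^\perp Ku|\le K|\nabla^\perp u|$. By Cauchy--Schwarz,
$|\nabla^\perp Ku|^2/Ku\le K(|\nabla^\perp u|^2/u)$. Since $Q_{ij}K=Q_{ij}$,
the second terms contribute a nonnegative amount.
\end{proof}

On the unit sphere, $|\nabla u|^2=\sum_{i<j}(L_{ij}u)^2$. This gives the
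first of the identities
\begin{equation}\label{eq-basic}
 -\frac d{dt}H(F_t)=\sum_{i<j}\int I_{ij}F_t,\qquad
 \Delta w_{ij}=4-2Nw_{ij},\qquad |\nabla w_{ij}|^2=4w_{ij}(1-w_{ij}).
\end{equation}
The other two are direct computations.

\begin{proposition}\label{prop-even}
Every even density $F$ of finite entropy satisfies
$$
 H(F)\le\sum_{i<j}\int w_{ij}\Theta_{ij}F.
$$
\end{proposition}

\begin{proof}
Fix a pair and $t>0$, and write $G=Q_{ij}F_t$, $h=\sqrt{F_t}$ and
$\bar h=Q_{ij}h$. Then
$$
 \Theta_{ij}F_t=Q_{ij}(F_t\log F_t)-G\log G+G-\bar h^2.
$$
Both $F_t$ and $G$ solve the heat equation, while
$(\Delta-\partial_t)h=-|\nabla h|^2/h$. Therefore
$$
 (\Delta-\partial_t)\Theta_{ij}F_t
 =Q_{ij}\Bigl(\frac{|\nabla F_t|^2}{F_t}-\frac{|\nabla G|^2}G\Bigr)
 +2\bar h\,Q_{ij}\Bigl(\frac{|\nabla h|^2}h-\frac{|\nabla\bar h|^2}{\bar h}\Bigr).
$$
Since $h$ is even, it is $\pi$-periodic on each orbit.
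Lemma~\ref{lem-gradient} with $K=Q_{ij}$, followed by
Lemma~\ref{lem-circle}, gives
$$
 w_{ij}(\Delta-\partial_t)\Theta_{ij}F_t
 \ge I_{ij}F_t+2\bar h\,I_{ij}h\ge I_{ij}F_t+2\Theta_{ij}F_t.
$$
Integrate by parts, sum over the pairs, and use \eqref{eq-basic}:
\begin{align*}
 -\frac d{dt}\sum_{i<j}\int w_{ij}\Theta_{ij}F_t
 &=\sum_{i<j}\int\bigl[w_{ij}(\Delta-\partial_t)\Theta_{ij}F_t
 -(\Delta w_{ij})\Theta_{ij}F_t\bigr]\\
 &\ge-\frac d{dt}H(F_t)+2\sum_{i<j}\int(Nw_{ij}-1)\Theta_{ij}F_t.
\end{align*}
The last sum is nonnegative by Proposition~\ref{prop-compare}. As
$t\to\infty$, $F_t\to1$ uniformly. Integrating over $(0,\infty)$ and using
\eqref{eq-approx} completes the proof.
\end{proof}

We now allow $F$ to depend on the signs. For $A\subset\{1,\dots,N\}$, let
$E_A$ average over the sign changes of the coordinates in $A$. Set
$$
 S_AF=E_A(F\log F)-E_AF\log E_AF\ge0,\qquad F^{\ev}=E_{\{1,\dots,N\}}F.
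$$
We use Shearer's inequality for the uniform measure on $\{-1,1\}^N$, in the
form recalled in \cite[Section 1.1]{CS}. Applied at each fixed value of
$(|x_1|,\dots,|x_N|)$, it states the following. If $c_A\ge0$ are even
functions with $\sum_{A\ni j}c_A\ge c$ for every $j$, then
\begin{equation}\label{eq-Shearer}
 \sum_A\int c_AS_AF\ge c\,\bigl(H(F)-H(F^{\ev})\bigr).
\end{equation}
On an orbit of $R_{ij,\theta}$, the operator $E_{\{i,j\}}$ acts as the
average $E$ over the four angles $\pm\theta$, $\pi\pm\theta$. The mean of
$S_{\{i,j\}}F$ on the orbit is $\Ent f-\Ent Ef$, where $f$ is the
restriction of $F$.

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Let $\rho=1$ and $\av f=1$. By Jensen's inequality,
$$
 \av{\log(1/f)}\ge-\log\av{\sqrt f}^2\ge1-\av{\sqrt f}^2=\Var\sqrt f.
$$
By \eqref{eq-D} and homogeneity, $D(f)\ge\Theta(f)$ for every $f$ of finite
entropy. Convexity of $f\mapsto\Var\sqrt f$ then gives
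$$
 D(f)\ge(\Ent f-\Ent Ef)+\Theta(Ef).
$$
Let $F$ be a density of finite entropy. Apply this on each orbit, and use
the convexity of $\Theta$ to average over the signs of the other
coordinates. We obtain
\begin{equation}\label{eq-split}
 \sum_{i<j}\int\beta(w_{ij})D_{ij}F\ge
 \sum_{i<j}\int\beta(w_{ij})S_{\{i,j\}}F
 +\sum_{i<j}\int\beta(w_{ij})\Theta_{ij}F^{\ev}.
\end{equation}
By hypothesis, $\beta(w)\ge N\lambda w+N\mu\bigl(w-\frac1{N-1}\bigr)$.
Propositions~\ref{prop-compare} and \ref{prop-even} show that the last sum
is at least $N\lambda H(F^{\ev})$. For every $j$,
\begin{equation}\label{eq-degree}
 \sum_{i\ne j}w_{ij}=1+(N-2)x_j^2\ge1,
\end{equation}
so $\sum_{i\ne j}\beta(w_{ij})\ge N\lambda$ almost everywhere. By
\eqref{eq-Shearer}, the first sum on the right of \eqref{eq-split} is at
least $N\lambda(H(F)-H(F^{\ev}))$. Thus
$\mathcal D_N(F)\ge\frac{2N\lambda}{N-1}H(F)$.
\end{proof}

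\section{Sharpness by concentrated densities}\label{sec-upper}

The main part of our trial density is uniform on a set where $N-m$
coordinates are very small. We add a small multiple of its images under one
collision, which limits the logarithmic loss. These images are cut off away
from small pair energies, where $b$ may be unbounded.

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
Put $n=N-m$, $B=\{1,\dots,m\}$, $A=\{m+1,\dots,N\}$ and $\eta_i=r_i/N$.
Define $c>0$ by $4c^2=\min_i\eta_i$. We use four parameters
$\varepsilon,\delta,s,\zeta\in(0,c^2)$, which will tend to zero in this
order. Write $\ell=\log(1/\varepsilon)$. A term $O(1)$ stays bounded as
$\varepsilon\to0$, and $C$ denotes constants independent of all four
parameters.

Let $F_0$ be the uniform probability density on
$$
 U=\bigl\{x:\ |x_A|\le\varepsilon,\quad
 \bigl|x_i^2/|x_B|^2-\eta_i\bigr|\le\zeta\ \text{ for }i\in B\bigr\}.
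$$
The measure of $U$ is of exact order $\varepsilon^n$, and $|x_i|\ge c$ on
$U$ for $i\in B$. Let $\mathcal P$ be the set of pairs not contained in $A$,
and define
$$
 G_{ij}=\ind_{\{|x_i|\ge s,\ |x_j|\ge s\}}Q^\rho_{ij}F_0,\qquad
 F=\delta+F_0+\delta\sum_{\{i,j\}\in\mathcal P}G_{ij}.
$$
The function $L=\log(F/\delta)$ satisfies $0\le L\le n\ell+O(1)$.

We claim that $F$ is invariant under $R_{kl,\theta}$ on $\{w_{kl}<s^2\}$,
for every pair $k<l$. The function $F_0$ is invariant if $k,l\in A$, and
otherwise it vanishes on that set. The function $G_{ij}$ is invariant if
$k,l\in A\setminus\{i,j\}$. Otherwise it too vanishes on that set, because
all coordinates indexed by $B\cup\{i,j\}$ have modulus at least $s$ where
$G_{ij}>0$. This proves the claim. We may therefore replace $\beta$ by
$\beta_s=\beta\ind_{[s^2,1]}$, which is bounded by some $K_s<\infty$.
Writing $\beta_s$ for $\beta_s(w_{kl})$, we get
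$$
 \int\beta(w_{kl})D_{kl}F=\int\beta_s(F-Q^\rho_{kl}F)L
 \le\int\beta_s(F_0-Q^\rho_{kl}F_0)L+C\delta K_s\ell+O(1).
$$

The last integral is zero if $k,l\in A$. For $\{k,l\}\in\mathcal P$, let
$n'=|A\setminus\{k,l\}|$. The set $\{G_{kl}>0\}$ has measure
$O(\varepsilon^{n'})$. From $L\ge0$, $L\ge\log G_{kl}$ and
$u\log(u/a)\ge-a$, we find
$$
 (Q^\rho_{kl}F_0)L\ge G_{kl}\log G_{kl}
 \ge n'\ell\,G_{kl}-\varepsilon^{-n'}\ind_{\{G_{kl}>0\}}.
$$
On $U$ we have $w_{kl}\ge c^2$. The angles for which one of the two outgoing
coordinates has modulus less than $s$ therefore form a set of measure at
most $Cs$. As $\rho$ is integrable,
$\int\beta_sG_{kl}\ge(1-\omega(s))\int\beta_sF_0$, where $\omega(s)\to0$ as
$s\to0$, independently of the other parameters. It follows that
$$
 \int\beta_s(F_0-Q^\rho_{kl}F_0)L
 \le\bigl(n-n'+n\omega(s)\bigr)\ell\int\beta(w_{kl})F_0+O(1).
$$
Here $n-n'=1$ if $k\in B$ and $l\in A$, and $n-n'=0$ if $k,l\in B$. Summing
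over the pairs gives
\begin{equation}\label{eq-upperD}
 \limsup_{\varepsilon\to0}\frac{\mathcal D_N(F)}{n\ell}
 \le\frac2{N-1}\sum_{i\in B}\max_{|w-\eta_i|\le2\zeta}\beta(w)
 +C\omega(s)+C\delta K_s.
\end{equation}

Let $\bar F$ be the average of $F$ over all permutations and sign changes,
and let $Z=\int F$. The functional $\mathcal D_N$ is convex, and it is
invariant under these symmetries because $\rho$ is even. Hence
$\mathcal D_N(\bar F/Z)\le\mathcal D_N(F)/Z$. Since
$\bar F\ge\max\{\delta,F_0/(2^NN!)\}$ and $1\le Z\le C$,
$$
 Z\,H(\bar F/Z)=\int F\log\bar F-Z\log Z\ge n\ell-O(1).
$$
So $\Gamma_N^{\sym}(b,\rho)$ is at most the right side of
\eqref{eq-upperD}. Let $\delta$, then $s$, then $\zeta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Recall that $\Gamma_N\le\Gamma_N^{\sym}$. For (a), use
Proposition~\ref{prop-lower} with $\lambda=b(N)/N$ and $\mu=0$, and
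Proposition~\ref{prop-upper} with $m=1$.

For (b), let $r_*=N/(N-1)$ and $\lambda=b(r_*)/r_*$. Since $b$ is convex and
$b(0+)=0$, a supporting line at $r_*$ has slope $\lambda+\mu$ with
$\mu\ge0$. Thus $b(r)\ge\lambda r+\mu(r-r_*)$, and
Proposition~\ref{prop-lower} gives $\Gamma_N(b)\ge2b(r_*)$. The reverse
bound is Proposition~\ref{prop-upper} with $m=N-1$ and $r_i=r_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
Write $\Lambda=\Lambda(b)$. As $X$ ranges over all positive random variables
with finitely many values, the points
$(\mathbb EX-1,\ \mathbb E[b(X)-\Lambda X])$ form a convex subset of the
plane. It misses the quadrant $\{s>0,\ t<0\}$ and contains points with
$s>0$. By separation, it lies in a half-plane $\{t\ge\mu s\}$ with
$\mu\ge0$. Taking $X$ constant gives
$$
 b(r)\ge\Lambda r+\mu(r-1)\ge\Lambda r+\mu\Bigl(r-\frac N{N-1}\Bigr)
 \qquad(r>0).
$$
By Proposition~\ref{prop-lower}, $\Gamma_N(b)\ge2\Lambda$ for every $N$.

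Conversely, fix such an $X$ with $\mathbb EX>1$, and let
$m=\lfloor N/\mathbb EX\rfloor\le N-1$. Choose $m$ numbers among the values
of $X$ whose empirical law tends to the law of $X$ as $N\to\infty$. Multiply
them by a common factor so that their sum is $N$; this factor tends to one.
Proposition~\ref{prop-upper} and the continuity of $b$ give
$\limsup_N\Gamma_N^{\sym}(b)\le2\,\mathbb E\,b(X)/\mathbb EX$.
\end{proof}

\section{Nonuniform collision angles}\label{sec-angle}

In this section $\rho\in L^2$. We first bound $D$ below by a functional
adapted to the heat flow, and then repeat the argument of
Section~\ref{sec-flow}.

Let $P_s$ be the heat semigroup $e^{s\partial_\theta^2}$ on the circle. For
$0<\tau<1$, define the convex functional
$$
 \Xi(f)=\Ent f-\Ent P_\tau f=\int_0^\tau I(P_sf)\,ds.
$$
View the circle as $\{y_1^2+y_2^2=1\}$. Let $T$ be the operator that
averages over the sign of $y_1$ on $\{|y_1|\le\tau|y_2|\}$, averages over
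the sign of $y_2$ on $\{|y_2|\le\tau|y_1|\}$, and is the identity elsewhere.
It is a conditional expectation, it moves points by angles of at most
$2\tau$, and $ET=E$.

\begin{lemma}\label{lem-angle}
There is $\tau=\tau(\rho)\in(0,1)$ such that, for all $f\ge0$ of finite
entropy,
$$
 D(f)\ge\Xi(Ef)+\tau(\Ent f-\Ent Ef)+(1-\tau)(\Ent f-\Ent Tf).
$$
\end{lemma}

\begin{proof}
Normalize $\av f=1$, and put $g=\rho*f$, $\tilde g=\rho*P_\tau Tf$ and
$a=\|f-1\|_1$. The difference $\Ent Tf-\Ent Ef$ is the relative entropy of
$Tf$ with respect to $Ef$. The operator $P_\tau$ commutes with $E$ and
decreases relative entropy, so this difference is at least
$\Ent P_\tau Tf-\Ent P_\tau Ef$. The right side of the lemma therefore
equals
$$
 \Ent f-\Ent P_\tau Ef-(1-\tau)(\Ent Tf-\Ent Ef),
$$
and is at most
$\Ent f-(1-\tau)\Ent P_\tau Tf\le\Ent f-(1-\tau)\Ent\tilde g$. By
\eqref{eq-D}, it suffices to prove
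\begin{equation}\label{eq-goal}
 \tau\Ent g+(1-\tau)(\Ent g-\Ent\tilde g)\le\av{g\log(g/f)}.
\end{equation}

The nonconstant Fourier modes of $\rho$ have square summable coefficients of
modulus less than one. Hence $\rho^{*n}\to1$ uniformly. Fix $n$ with
$\rho^{*n}\ge1/2$. Then $\|\rho^{*n}*f-1\|_1\le a/2$, so
$a\le2\|f-\rho^{*n}*f\|_1\le2n\|f-g\|_1$. By Pinsker's inequality, the right
side of \eqref{eq-goal} is at least $a^2/(8n^2)$.

For the left side, Minkowski's inequality applied to $f-1$ gives
$$
 \|g-1\|_2\le\|\rho\|_2\,a,\qquad \|g-\tilde g\|_2\le e_\tau a,\qquad
 e_\tau=\sup_{|\phi|\le2\tau}\|\rho-P_\tau\rho(\cdot-\phi)\|_2,
$$
and $e_\tau\to0$ as $\tau\to0$. For $0<\varepsilon\le1/4$ and $s,t\ge0$, we
have
\begin{equation}\label{eq-modulus}
 \Phi(s)-\Phi(t)\le2(1-\Phi(2\varepsilon))(s-1)^2
 +\varepsilon^{-1}|s-1||s-t|.
\end{equation}
Indeed, if $s\ge\varepsilon$, the left side is at most $(s-t)\log s$, and
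$|\log s|\le|s-1|/\varepsilon$. If $s<\varepsilon$ and $t\le2\varepsilon$,
it is at most $1-\Phi(2\varepsilon)$. If $s<\varepsilon$ and
$t>2\varepsilon$, it is at most $|s-1|$, and $|s-t|>\varepsilon$. By
\eqref{eq-Phi} and \eqref{eq-modulus}, the left side of \eqref{eq-goal} is
at most
$$
 \bigl[(\tau+2(1-\Phi(2\varepsilon)))\|\rho\|_2^2
 +\varepsilon^{-1}e_\tau\|\rho\|_2\bigr]a^2.
$$
Choose $\varepsilon$, and then $\tau$, so that the bracket is at most
$1/(8n^2)$.
\end{proof}

Fix this $\tau$ for the rest of the section.

\begin{lemma}\label{lem-angle-flow}
Let $1/2\le\gamma<1$. If $N$ is large enough in terms of $\tau$ and
$\gamma$, every even density $F$ of finite entropy satisfies
$H(F)\le\sum_{i<j}\int w_{ij}^\gamma\,\Xi_{ij}F$.
\end{lemma}

\begin{proof}
We recall the classical decay of Fisher information on the circle. If
$f=h^2$ is smooth, positive and $\pi$-periodic, integration by parts and
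Wirtinger's inequality give
$$
 -\frac d{ds}I(P_sf)\Big|_{s=0}=2\av{f((\log f)'')^2}
 =8\av{h''^2}+\tfrac83\av{h'^4/h^2}\ge32\av{h'^2}=8I(f).
$$
Writing $J_0=I(f)$ and $J_1=I(P_\tau f)$, we deduce
\begin{equation}\label{eq-Fisher}
 J_0-J_1\ge8\,\Xi(f),\qquad J_1\le e^{-8\tau}J_0,\qquad J_1\le\Xi(f)/\tau.
\end{equation}

Fix a pair and write $w=w_{ij}$. By \eqref{eq-basic},
$$
 -\Delta w^\gamma=w^{\gamma-1}\bigl(2\gamma(N-2+2\gamma)w-4\gamma^2\bigr)
 \ge w^{\gamma-1}\bigl((N-1)w-4\bigr).
$$
The identity holds in the sense of distributions: replace $w^\gamma$ by
$(w+\varepsilon)^\gamma$ and use the integrability of $w^{\gamma-1}$. Let
$K$ act as $P_\tau$ on each orbit. Then
$\Xi_{ij}F_t=Q_{ij}(F_t\log F_t-KF_t\log KF_t)$, and $KF_t$ solves the heat
equation on the sphere. As in Proposition~\ref{prop-even},
Lemma~\ref{lem-gradient} gives
$$
 -\frac d{dt}\int w^\gamma\,\Xi_{ij}F_t\ge
 \int w^{\gamma-1}\bigl[J_0-J_1+((N-1)w-4)\,\Xi_{ij}F_t\bigr],
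$$
where $J_0$ and $J_1$ refer to the restriction of $F_t$ to the orbit.

If $(N-1)w\ge4+1/\tau$, the integrand is at least $J_0$, by the last bound
in \eqref{eq-Fisher}. Otherwise, the first two bounds show that it is at
least $\frac12w^{\gamma-1}(1-e^{-8\tau})J_0$. This is again at least $J_0$,
provided
$$
 \Bigl(\frac{4+1/\tau}{N-1}\Bigr)^{1-\gamma}\le\frac{1-e^{-8\tau}}2.
$$
Sum over the pairs, use \eqref{eq-basic}, and integrate in time. The
argument for \eqref{eq-approx} also gives $\Xi_{ij}F_t\to\Xi_{ij}F$ in $L^1$
as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-angle}]
The upper bound is Proposition~\ref{prop-upper} with $m=1$. For the lower
bound we may assume $1/2\le\gamma<1$, because $w^\gamma$ decreases with
$\gamma$ when $w\le1$. Since $\beta(w)\ge b(N)w^\gamma$, it suffices to show
that $\sum_{i<j}\int w_{ij}^\gamma D_{ij}F\ge H(F)$.

Apply Lemma~\ref{lem-angle} on each orbit, and use the convexity of $\Xi$ as
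in \eqref{eq-split}. This gives
$$
 \sum_{i<j}\int w_{ij}^\gamma D_{ij}F\ge
 \sum_{i<j}\int w_{ij}^\gamma\,\Xi_{ij}F^{\ev}+\sum_A\int c_AS_AF,
$$
where the only nonzero coefficients are
$$
 c_{\{i,j\}}=\tau w_{ij}^\gamma,\qquad
 c_{\{j\}}=(1-\tau)\sum_{i\ne j}w_{ij}^\gamma\ind_{\{|x_j|\le\tau|x_i|\}}.
$$
In view of Lemma~\ref{lem-angle-flow} and \eqref{eq-Shearer}, it remains to
check that, for every $j$,
\begin{equation}\label{eq-cover}
 \sum_{i\ne j}w_{ij}^\gamma
 \bigl(\tau+(1-\tau)\ind_{\{|x_j|\le\tau|x_i|\}}\bigr)\ge1.
\end{equation}
Let $w_*=\tau^{1/(1-\gamma)}$. If $x_j^2\ge\tau^2w_*/2$, the sum is at least
$(N-1)\tau^3w_*/2$, which exceeds one for large $N$. Suppose instead that
$x_j^2<\tau^2w_*/2$. For each $i$, either $|x_j|\le\tau|x_i|$, or
$w_{ij}\le2x_j^2/\tau^2<w_*$ and hence $\tau w_{ij}^\gamma\ge w_{ij}$. In
both cases the $i$th term of \eqref{eq-cover} is at least $w_{ij}$. Now
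\eqref{eq-degree} completes the proof.
\end{proof}

\end{document}
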